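\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Optimal capacity of spin wave based quantum storage in a ring of nuclear spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, how many qubits one controlled electron
can write into $N$ nuclear spins within a time $T$ and later read back. If the
hyperfine couplings are spread over a width $\Delta$, the answer is
$D\log(1+N/D)$, where $D$ is the least positive integer with
$(\Delta T/D)^{D}\le 1/N$. Uniform couplings give only $\log N$ qubits, while
unequal couplings give $\Delta T\log(N/\Delta T)$ qubits at long times, up to a
finite fraction of $N$. We construct a protocol with this capacity at any fixed
nonzero polarization and prove that no control of the electron does better. No
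bosonic approximation is used. The result requires the nuclear exchange to be
weak or the couplings to be uniform, and we bound the exchange error explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Nuclear spins keep their coherence far longer than an electron spin, which
makes them a natural memory for it. Taylor, Marcus and Lukin proposed to map
the electronic state onto a collective excitation of polarized nuclei
\cite{tml}. Wang, Li, Song and Sun \cite{wang} placed the nuclei on a
ferromagnetic ring. They showed, for uniform couplings and at low excitation,
that one qubit can be swapped into the uniform magnon. In their analysis
unequal couplings cause decoherence, because they bring in the other $N-1$
magnons.

The storage of one qubit has since been developed in several directions. These
include partial polarization \cite{til,denning}, protection by an energy gap
\cite{kurucz}, optimized control \cite{gupta} and error-correcting encodings
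\cite{franke}. It has also been demonstrated experimentally
\cite{ruskuc,appel}. A trade-off between capacity and time under disorder has
been derived for a single-mode optical protocol \cite{yi}.

The other magnons can also serve as storage space. Field gradients address
many spin waves of one ensemble \cite{anderson,tordrup,wesenberg,wu}, and the
number of usable modes grows in proportion to the inhomogeneous width
\cite{nunn}. For the nuclei of a quantum dot, the closest work is that of
Refsgaard and M{\o}lmer \cite{refsgaard}, who store two qubits by switching
between two electron orbitals. These theories treat the spin waves as
independent oscillators and count modes. They do not determine how much a mode
can hold before the spins saturate, or whether a nonlinear protocol could do
far better. To our knowledge, the optimal number of stored qubits as a function
of time has not been found before.

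Here we find this number up to constant factors. The gradient is supplied by
the electron itself, through its unequal couplings to the nuclei. At long times
the optimum exceeds the usual one qubit per mode by a factor
$\log(N/\Delta T)$. At $\Delta T=1$, where the mode count is of order one, it
is already of order $\log^2N/\log\log N$.

Section II defines the memory and states the results. Section III constructs
the storage process. Section IV evaluates its capacity, proves that it is
optimal, and bounds the effect of exchange. Section V contains conclusions and
remarks.

\section{Memory unit based on a nuclear ring with unequal couplings}

We consider $N\ge3$ nuclei of spin $s$ on a ring, with ($\hbar=1$)
\begin{equation}
H=\boldsymbol\sigma\cdot\mathbf B-J\sum_{l=1}^N\mathbf S_l\cdot\mathbf S_{l+1},
\qquad \mathbf B=\sum_{l=1}^N g_l\mathbf S_l .
\end{equation}
Here $\boldsymbol\sigma$ denotes the Pauli matrices of the electron. The
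couplings are positive and known. The largest is $g$ and the smallest is
$g-\Delta$. This is the model of Ref.~\cite{wang} at zero field, with the
longitudinal hyperfine term included. In that work $g_l=g=\lambda/2N$, and the
swap takes the time $T_0=\pi/(2g\sqrt{2sN})$.

The nuclei start in the state $\rho_0^{\otimes N}$, where
$\rho_0\propto e^{\beta S^z}$ has $\langle S^z\rangle=ps$. The limit $p=1$ is
full polarization. We purify each nucleus by an inaccessible partner spin and
call the resulting product vector $|G\rangle$.

The electron is attached to a \emph{controller}, an auxiliary quantum system of
any size that does not couple to the nuclei. A protocol alternates evolution
under $H$ with instantaneous unitaries on the electron and the controller. It
has three stages.

(i) The controller receives $K$ qubits, and writing lasts at most $T$.

(ii) The electron and the controller are measured in an orthonormal basis and
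discarded. Only the classical outcome is kept. The hyperfine coupling is off
for a storage time $T_s$.

(iii) A fresh electron and controller read for at most $T$ and output $K$
qubits.

Let the input be half of a maximally entangled state $|\Phi\rangle$. The
fidelity $F$ is the probability of finding the output and the reference half in
$|\Phi\rangle$. The \emph{capacity} $K(T)$ is the largest $K$ for which
$F\ge1-\epsilon$ is possible. Applying a random Pauli operator before writing
and undoing it after reading gives fidelity at least $F$ for every input.

For the lower bound we need the couplings to fill part of their range. We call
them \emph{$\kappa$-spread}, with $0<\kappa\le1$, if $\Delta=0$ or if the
following holds. There is an interval $I\subset[g-\Delta,g]$ of length
$\kappa\Delta$ such that every subinterval $I'$ with $|I'|\ge\Delta/(\kappa N)$
satisfies
\begin{equation}
\kappa N\frac{|I'|}{\Delta}\le\#\{l:g_l\in I'\}\le
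\frac{N}{\kappa}\frac{|I'|}{\Delta}. \label{spread}
\end{equation}
Nothing is assumed about the couplings outside $I$.

Every profile $g_l=A_0+A_1f(l/N)$ with a fixed nonconstant $f\in C^1[0,1]$
qualifies for large $N$, with $\kappa$ depending only on $f$. Indeed, by Sard's
theorem the range of $f$ contains a closed interval free of critical values and
of $f(0),f(1)$. Its preimage consists of finitely many arcs on which $|f'|$ is
bounded above and below. The Gaussian profiles of Ref.~\cite{wang}, with width
proportional to $N$, are examples.

Put $x=\Delta T$ and define
\begin{equation}
D=\min\{n\ge1:\ (x/n)^n\le1/N\}. \label{D}
\end{equation}
Then $D>x$ and $D\le\lceil e\max(x,\ln N)\rceil$. We write $\log$ for $\log_2$.

\begin{theorem}
Fix $s$, $\kappa$, $0<p\le1$, $0<\epsilon<1$ and $0<\delta\le1/4$. There are
constants $c,C>0$ such that the following holds for all large $N$. If $J=0$,
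the couplings are $\kappa$-spread, and $T\ge N^{\delta-1/2}/g$, then
\begin{equation}
cD\log\Big(1+\frac ND\Big)\le K(T)\le CD\log\Big(1+\frac ND\Big).
\end{equation}
The upper bound holds for arbitrary couplings, $p$ and $T$.
\end{theorem}

The theorem covers all times above $N^\delta T_0$, up to a constant factor. Its
main regimes are
\begin{equation}
K(T)\asymp
\begin{cases}
\log N, & x=0,\\
\log^2N/\log\log N, & x=1,\\
x\log(N/x), & \ln N\le x\le N/2,\\
N, & x\ge N/2 .
\end{cases}
\end{equation}
The third line has the form of Shannon's bandwidth formula \cite{shannon}. It
also shows that a time of order $N/\Delta$ is necessary and sufficient to store
a small fixed fraction of $N$ qubits.

The second result brings in the exchange.

\begin{theorem}
Let $F_J$ be the fidelity of any fixed protocol at exchange $J$, and let
\[
\chi=2(s+1)T\Big[\sum_l(g_l-g_{l+1})^2\Big]^{1/2}.
\]
Then
\begin{equation}
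\big|\sqrt{F_J}-\sqrt{F_0}\big|\le s(2s+1)|J|(2T+T_s)(2\chi+\chi^2).
\label{exch}
\end{equation}
\end{theorem}

Thus Theorem 1 remains true whenever the right side of Eq.~(\ref{exch}) is
below a small constant, since one only has to change $\epsilon$. For uniform
couplings it holds for every $J$. For a smooth periodic profile,
$\chi=O(x/\sqrt N)$.

Below, $c$ and $C$ may change from line to line and depend only on the
parameters fixed in Theorem 1. We set $J=0$ until the proof of Theorem 2.

\section{Storage process for many qubits}

The process has three ingredients. A pulse train writes a classical message
into the spin waves. A second train identifies the message. Running both
coherently moves a superposition of messages out of the controller.

\emph{Pulse trains.} For a unit vector $\mathbf e$, rapid $\pi$ pulses of the
electron about $\mathbf e$ average $H$ to
$(\mathbf e\cdot\boldsymbol\sigma)(\mathbf e\cdot\mathbf B)$ \cite{viola}.
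Point the electron along $+\mathbf e$ for part of a time slot of length $u$ and
along $-\mathbf e$ for the rest, and then restore it. This applies
$e^{-it\,\mathbf e\cdot\mathbf B}$ to the nuclei for any $|t|\le u$. The value
of $t$ may be a function of a controller observable. By the Trotter formula,
finite pulse sequences approximate these operations in norm, uniformly in $t$
and without extra time.

Fix an integer $m\le N$ and a time $\tau\ge0$, and define
\begin{gather}
\theta_l=1+(g_l-g+\Delta)\tau,\notag\\
\mathbf u_{lj}=(\cos j\theta_l,\sin j\theta_l,0),\qquad
\mathbf v_{lj}=\hat{\mathbf z}\times\mathbf u_{lj},\notag\\
X_j=\sum_lg_l\,\mathbf u_{lj}\cdot\mathbf S_l,\qquad
Y_j=\sum_lg_l\,\mathbf v_{lj}\cdot\mathbf S_l ,
\end{gather}
for $j=1,\dots,m$. Let $Z=e^{i\tau B_z}$, and let $\mathbf e_j$ be the
horizontal unit vector of azimuth $j[1-(g-\Delta)\tau]$. Then
$X_j=Z^{-j}(\mathbf e_j\cdot\mathbf B)Z^j$, and $Y_j$ is obtained in the same
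way from $\hat{\mathbf z}\times\mathbf e_j$. The two trains are
\begin{align}
U(t)&=e^{it_mX_m}\cdots e^{it_1X_1}, & |t_j|&\le a,\notag\\
V&=e^{-iw_mY_m}\cdots e^{-iw_1Y_1}, & |w_j|&\le b .
\end{align}
The powers of $Z$ between neighboring pulses combine into a single $Z$. Hence
$U$ takes the time $2m\tau+ma$, and $V$ takes $2m\tau+mb$. We choose
\begin{equation}
b=\frac1{g\sqrt N},\qquad a=\alpha b,\qquad 1\le\alpha\le(N/m)^{1/4}.
\label{alpha}
\end{equation}

The $w_j$ are the momenta of $m$ pointers in the controller, with
$[q_j,w_k]=i\delta_{jk}$. Each pointer starts with the wave function
$b^{-1/2}\cos(\pi w/2b)$ on $|w|\le b$, so that
$\langle q_j^2\rangle=(\pi/2b)^2$. We call their joint state $|\phi\rangle$. On
the part of the spectrum with $|w_j|>b$, the $j$th pulse is defined to be the
identity. This does not change the action of $V$ on $|\phi\rangle$.

\emph{Reading a classical message.} Define
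$A:\mathbb R^m\to(\mathbb R^3)^N$ by $(At)_l=g_l\sum_jt_j\mathbf v_{lj}$, and
put $\Gamma=A^{\mathsf T}A$. Thus
\begin{equation}
\Gamma_{jk}=\sum_lg_l^2\cos[(j-k)\theta_l].
\end{equation}
Let $\Pi_k$ project $\mathbb R^m$ onto the coordinates $j>k$. Suppose that an
orthogonal projector $P$ of rank $r\ge1$ satisfies
\begin{align}
\|P\Pi_kA^{\mathsf T}\|^2&\le\Lambda Ng^2\quad(0\le k<m),\label{condA}\\
P\Gamma P&\ge\mu Ng^2P,\label{condB}
\end{align}
with $\Lambda\ge1$ and $\mu>0$. Such projectors are constructed in Sec.~IV.

\begin{lemma}
Let $t$ be uniformly distributed on $[-a,a]^m$. Apply $U(t)$ and then $V$, and
measure the pointer positions, with result $y\in\mathbb R^m$. Then
\begin{equation}
\mathbb E\|P(y-ps\Gamma t)\|^2\le81s^2\Lambda mNg^2. \label{noise}
\end{equation}
\end{lemma}

\emph{Proof.} On the support of $|\phi\rangle$ we have
$V^\dagger q_jV=q_j+\hat Y_j$, where $\hat Y_j$ is $Y_j$ conjugated by the
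first $j-1$ pulses of $V$. At fixed $t$ and $w$ the nuclei remain in a product
state. Let $ps\,\mathbf n_l^{(k)}$ be the mean spin of nucleus $l$ after $U(t)$
and $k$ pulses of $V$, so that $\mathbf n_l^{(k)}$ is a unit vector. The mean
of $\hat Y_j$ is
\[
M_j(t,w)=ps\sum_lg_l\,\mathbf v_{lj}\cdot\mathbf n_l^{(j-1)} .
\]
We split the error into four terms,
\begin{multline}
q+\hat Y-ps\Gamma t=q+[\hat Y-M(t,w)]\\
+[M(t,w)-M(t,0)]+[M(t,0)-ps\Gamma t].
\end{multline}
For a vector $O$ of operators we use the seminorm
$(\mathbb E_t\sum_j\|O_j\psi_t\|^2)^{1/2}$, where
$\psi_t=|\phi\rangle U(t)|G\rangle$. It obeys the triangle inequality and does
not increase under $P$. Put $E=g\sqrt{mN}$.

The first term is the pointer noise, and its norm is $\pi E/2$. The second is
the spin noise. Variances add in a product state, so its norm is at most $sE$.

The third term is the back-action of the reading. Dropping the indices of
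$\mathbf v_{lk}$, one pulse changes the direction by
$\mathbf n_l^{(k)}-\mathbf n_l^{(k-1)}=\xi_l^{(k)}+\zeta_l^{(k)}$, where
\begin{align*}
\xi_l^{(k)}&=\sin(g_lw_k)\,\mathbf v\times\mathbf n_l^{(k-1)},\\
\zeta_l^{(k)}&=[1-\cos(g_lw_k)]\,\mathbf v\times(\mathbf v\times\mathbf n_l^{(k-1)}).
\end{align*}
Therefore
\[
M(t,w)-M(t,0)=ps\sum_{k=1}^{m-1}\Pi_kA^{\mathsf T}(\xi^{(k)}+\zeta^{(k)}).
\]
Equation (\ref{alpha}) gives $\|\xi^{(k)}\|\le1$ and
$\|\zeta^{(k)}\|\le1/(2\sqrt N)$. The $w_k$ are independent and symmetrically
distributed, and $\xi^{(k)}$ is odd in $w_k$ and independent of the later
momenta. The $\xi$ contributions are therefore orthogonal. By
Eq.~(\ref{condA}), the norm of the third term after projection is at most
\[
sg\sqrt{\Lambda N}\Big(\sqrt m+\frac m{2\sqrt N}\Big)\le\tfrac32s\sqrt\Lambda E .
\]

The fourth term is the nonlinearity of the writing. Put
$\nu=mg^2a^2\le\sqrt{m/N}\le1$. Fix $l$, set $\varphi_j=g_lt_j$, and let
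$\mathbf n_j$ be the direction of nucleus $l$ after $j$ pulses of $U$. With
$\mathbf u=\mathbf u_{lj}$,
\begin{multline*}
\mathbf n_j-\mathbf n_{j-1}=-\sin\varphi_j\,\mathbf u\times\mathbf n_{j-1}\\
+(1-\cos\varphi_j)\,\mathbf u\times(\mathbf u\times\mathbf n_{j-1}).
\end{multline*}
The first summands are again orthogonal for different $j$. The second ones add
up to at most $\nu/2$. Hence the root mean square of
$\mathbf n_j-\hat{\mathbf z}$ is at most $\frac32\sqrt\nu$. Next we use
\begin{multline*}
-\sin\varphi_j\,\mathbf u\times\mathbf n_{j-1}=\varphi_j\mathbf v_{lj}
+(\sin\varphi_j-\varphi_j)\mathbf v_{lj}\\
-\sin\varphi_j\,\mathbf u\times(\mathbf n_{j-1}-\hat{\mathbf z}).
\end{multline*}
Summing over $j$ gives $\mathbf n_l^{(0)}=\hat{\mathbf z}+(At)_l+\mathbf r_l$,
with
\[
(\mathbb E|\mathbf r_l|^2)^{1/2}\le\tfrac16\nu+\tfrac32\nu+\tfrac12\nu\le3\nu .
\]
Since $\mathbf v_{lj}\cdot\hat{\mathbf z}=0$, the fourth term equals
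$psA^{\mathsf T}\mathbf r$. By Eq.~(\ref{condA}) with $k=0$, its norm after
projection is at most $3s\sqrt\Lambda\,gN\nu\le3s\sqrt\Lambda E$.

Because $s\ge1/2$ and $\Lambda\ge1$, the four bounds add up to less than
$9s\sqrt\Lambda E$. $\square$

\emph{Storing a quantum state.} We now combine random coding \cite{shannon}
with the coherent use of a classical code \cite{harrow}.

\begin{proposition}
Assume Eqs.~(\ref{alpha}), (\ref{condA}) and (\ref{condB}), and put
$\eta=\epsilon/9$. If
\begin{equation}
2^K\le\frac{\eta}{3^m}\left[\frac{p\mu\alpha}{15}
\sqrt{\frac{\eta r}{\Lambda m}}\right]^r, \label{rate}
\end{equation}
then $K$ qubits can be stored with $F\ge1-\epsilon$ and
$T\le6m\tau+3ma$.
\end{proposition}

\emph{Proof.} Draw $2^K$ codewords $t^{(z)}$ independently and uniformly from
$[-a,a]^m$. Put $R=9sg\sqrt{\Lambda mN/\eta}$. Decode $y$ as the first $z$ with
$\|P(y-ps\Gamma t^{(z)})\|\le R$, and as $0$ if there is none. By Lemma 1 and
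Markov's inequality, the true codeword fails this test with probability at most
$\eta$.

Every other codeword is independent of $y$. Its density is at most $3^m$ times
the Gaussian density with covariance $a^2\openone$, because $\sqrt{2\pi e}/2<3$.
For Gaussian $t$, the vector $psP\Gamma t$ has covariance at least $\Sigma^2P$,
where $\Sigma=ps\mu Ng^2a$. This follows from
$P\Gamma^2P\ge(P\Gamma P)^2$ and Eq.~(\ref{condB}). A ball of radius $R$ in
$\mathbb R^r$ has volume at most $(2\pi eR^2/r)^{r/2}$. A given wrong codeword
therefore passes the test with probability at most
\[
3^m\Big(\frac{eR^2}{r\Sigma^2}\Big)^{r/2}
\le3^m\left[\frac{15}{p\mu\alpha}\sqrt{\frac{\Lambda m}{\eta r}}\right]^r .
\]
By Eq.~(\ref{rate}) and the union bound, some code has average error at most
$2\eta$. Fix such a code. Write $U_z=U(t^{(z)})$, and let $E_z$ be the
projectors of the pointers onto the decoding regions.

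The writing operation is
\begin{equation}
W=V^\dagger\Big(\sum_{z'}L^{-z'}\otimes E_{z'}\Big)V
\Big(\sum_z|z\rangle\langle z|\otimes U_z\Big), \label{W}
\end{equation}
where $L|z\rangle=|z+1\bmod2^K\rangle$ acts on the input register. The middle
factor involves only the controller. So $W$ takes at most $6m\tau+3ma$, and the
same is true of $W^\dagger$.

Let $|\Xi\rangle=|\Phi\rangle|\phi\rangle|G\rangle$ be the initial state, and
consider the unit vector
\[
|\Omega\rangle=2^{-K/2}\sum_z|z\rangle_{\rm ref}\,|0\rangle|\phi\rangle\,U_z|G\rangle .
\]
In $|\Omega\rangle$ the controller is in the fixed state
$|0\rangle|\phi\rangle$. Equation (\ref{W}) gives
\begin{equation}
\langle\Omega|W|\Xi\rangle=2^{-K}\sum_z
\big\|E_zV|\phi\rangle U_z|G\rangle\big\|^2\ge1-2\eta .
\end{equation}
To read, prepare a fresh controller in $|0\rangle|\phi\rangle$ and apply
$W^\dagger$. Replacing the controller is a channel that has the projector
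$\Theta$ onto $|0\rangle|\phi\rangle$ among its Kraus operators. Since
$\Theta|\Omega\rangle=|\Omega\rangle$,
\[
F\ge|\langle\Xi|W^\dagger\Theta W|\Xi\rangle|^2\ge(1-2\eta)^4\ge1-8\eta .
\]
Sufficiently fine pulse sequences lose less than a further $\eta$. $\square$

The classical record of stage (ii) is not used. As a first application, take
$m=1$, $\tau=0$ and a large constant $\alpha$. One qubit is then stored in a
time $O(T_0)$ at any fixed $p>0$, for every profile with
$\sum_lg_l^2\ge cNg^2$.

\section{Capacity induced by the inhomogeneity of couplings}

We first prove the lower bound of Theorem 1 by constructing $P$ for long and
for short times. In both cases we use that every coupling in the middle third
of $I$ is at least $g-\Delta+\kappa\Delta/3\ge\kappa g/3$.

\subsection{Long times}

Let $\ln N\le x\le c_0N$, where $c_0\le\kappa$ is a small constant. Choose
\[
m=\lceil x/9\rceil,\qquad\tau=\frac T{9m},\qquad\alpha=(N/m)^{1/4}.
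\]
For large $N$ we have $1/2\le\Delta\tau\le1$, so all $\theta_l$ lie in $[1,2]$.
Also $a=(mN)^{-1/4}/g\le1/(2\Delta)\le\tau$, so the protocol fits into $T$.

The interval $I$ corresponds to an interval $\tilde I$ of angles, of length at
least $\kappa/2$. By Eq.~(\ref{spread}), a subinterval of $\tilde I$ of length
$1/m$ contains at most $2N/(\kappa m)$ of the $\theta_l$.

Write $f(\theta)=(e^{ij\theta})_{j=1}^m$. Let $\mathcal W$ be the set of
frequencies $\omega\in(2\pi/m)\mathbb Z$ in the middle third of $\tilde I$. Let
$P_0$ be the projector onto the span of the orthogonal vectors $f(\pm\omega)$
with $\omega\in\mathcal W$. It is a real matrix.

We check Eq.~(\ref{condA}) for $P_0$. For any $\xi\in(\mathbb R^3)^N$,
\[
A^{\mathsf T}\xi=\mathrm{Re}\sum_lc_lf(\theta_l),\qquad
c_l=g_l(\xi_l^y+i\xi_l^x).
\]
If $g_l\notin I$, every $\theta_l\pm\omega$ is at distance at least $\kappa/6$
from $2\pi\mathbb Z$. Summing a geometric series gives
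$|\langle f(\pm\omega),\Pi_kf(\theta_l)\rangle|\le C$, and hence
$\|P_0\Pi_kf(\theta_l)\|\le C$. These nuclei contribute at most
$C\sum_l|c_l|\le Cg\sqrt N\|\xi\|$ to $\|P_0\Pi_kA^{\mathsf T}\xi\|$.

For the nuclei with $g_l\in I$ we use a large sieve estimate \cite{montgomery}.
The Fej\'er kernel
\[
\mathcal F(\theta)=\sum_{|j|<2m}\Big(1-\frac{|j|}{2m}\Big)e^{ij\theta}
\]
has weights at least $1/2$ for $1\le j\le m$. For $|\theta|\le\pi$ it obeys
$0\le\mathcal F(\theta)\le Cm/(1+m^2\theta^2)$. With all sums restricted to
these nuclei,
\begin{align*}
\Big\|\sum_lc_lf(\theta_l)\Big\|^2
&\le2\sum_{l,l'}c_l\bar c_{l'}\mathcal F(\theta_l-\theta_{l'})\\
&\le2\sum_l|c_l|^2\sum_{l'}\mathcal F(\theta_l-\theta_{l'})
\le CN\sum_l|c_l|^2 .
\end{align*}
The last step groups the $\theta_{l'}$ into intervals of length $1/m$. The two
groups of nuclei together give Eq.~(\ref{condA}) with a constant $\Lambda$.

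To obtain Eq.~(\ref{condB}), note that
\[
\mathrm{tr}(P_0\Gamma P_0)=\sum_lg_l^2\|P_0f(\theta_l)\|^2 .
\]
At least $\kappa^2N/9$ angles lie in the middle ninth of $\tilde I$. For large
$N$, each of them is within $\pi/m$ of some $\omega\in\mathcal W$. Then
$|\langle f(\omega),f(\theta_l)\rangle|\ge2m/\pi$, so
$\|P_0f(\theta_l)\|^2\ge4m/\pi^2$. The trace is therefore at least
$2\mu mNg^2$ for a constant $\mu>0$.

All eigenvalues of $P_0\Gamma P_0$ are at most $\Lambda Ng^2$. Hence at least
$\mu m/\Lambda$ of them are at least $\mu Ng^2$. Let $P$ project onto the
corresponding eigenvectors. It satisfies Eq.~(\ref{condB}), and it inherits
Eq.~(\ref{condA}) from $P_0$. Proposition 1 now gives
\begin{equation}
K(T)\ge\frac r4\log\frac Nm-Cm\ge cm\log\frac Nm ,
\end{equation}
provided $c_0$ is small enough. The function $D\log(1+N/D)$ increases with $D$,
and $D\le27m$. This proves the lower bound in the present range.

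If $x>c_0N$, we use only the time $c_0N/\Delta$ and obtain $K(T)\ge cN$. This
suffices because $D\log(1+N/D)\le N\log e$.

\subsection{Short times}

Let $x<\ln N$, so that $D\le3\ln N$ for large $N$. With a small constant
$\gamma\le1/2$, choose
\[
m=\lceil\gamma D\rceil,\quad
\tau=\min\Big\{\frac T{9m},\frac1\Delta\Big\},\quad
\alpha=\frac{N^\delta}{27\ln N}.
\]
Equation (\ref{alpha}) holds for large $N$. The assumption on $T$ gives
$a\le T/(9m)$, so the protocol again fits into $T$. We take $P=\openone$ and
$r=m$. Since $\|A\|^2\le\mathrm{tr}\,\Gamma\le mNg^2$, Eq.~(\ref{condA}) holds
with $\Lambda=m$.

If $m=1$, which includes the case $\Delta=0$, then
$\Gamma=\sum_lg_l^2\ge cNg^2$. Suppose $m\ge2$. The modes are now far from
orthogonal, and we bound the least eigenvalue of $\Gamma$ by interpolation. For
$t\in\mathbb R^m$ put $\hat t(\zeta)=\sum_jt_j\zeta^{j-1}$, so that
\[
t^{\mathsf T}\Gamma t=\sum_lg_l^2|\hat t(e^{i\theta_l})|^2 .
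\]
Cut the middle third of $I$ into $2m$ equal pieces and keep every other one.
Each kept piece contains at least $\kappa^2N/(6m)$ couplings. In the $k$th
piece choose the point $\zeta_k=e^{i\theta_l}$ at which $|\hat t|$ is least.
Then
\[
t^{\mathsf T}\Gamma t\ge\frac{\kappa^4Ng^2}{54m}\max_k|\hat t(\zeta_k)|^2,
\]
and $|\zeta_k-\zeta_{k'}|\ge|k-k'|\kappa\Delta\tau/(12m)$. Parseval's identity
and Lagrange's interpolation formula give
\begin{align*}
\|t\|&\le\max_{|\zeta|=1}|\hat t(\zeta)|
\le\Big(\frac{24m}{\kappa\Delta\tau}\Big)^{m-1}
\sum_{k=1}^m\frac{|\hat t(\zeta_k)|}{(k-1)!\,(m-k)!}\\
&\le\Big(\frac{48e}{\kappa\Delta\tau}\Big)^{m-1}\max_k|\hat t(\zeta_k)| ,
\end{align*}
where we used $m^{m-1}/(m-1)!\le e^{m-1}$. So Eq.~(\ref{condB}) holds with
\begin{equation}
\mu=\frac{\kappa^4}{54m}\Big(\frac{\kappa\Delta\tau}{48e}\Big)^{2(m-1)} .
\end{equation}

Here $D\ge2$, and the minimality of $D$ in Eq.~(\ref{D}) means that
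$(D-1)\ln[(D-1)/x]<\ln N$. This implies $D\ln(D/x)\le2\ln N+2$. Since
$1/(\Delta\tau)\le9D/x$ and $m-1<\gamma D$,
\[
(m-1)\ln\frac{48e}{\kappa\Delta\tau}
\le\gamma D\ln\frac{432eD}{\kappa x}\le C\gamma\ln N ,
\]
with $C$ independent of $\gamma$. We fix $\gamma$ so that $2C\gamma\le\delta/2$.
Then $\mu\ge cN^{-\delta/2}/\ln N$ for every $m\ge1$, and Proposition 1 yields
\begin{equation}
K(T)\ge m\Big(\frac\delta2\log N-C\log\log N\Big)\ge cD\log N .
\end{equation}
This completes the lower bound.

\subsection{The upper bound}

Expansions in the coupling strength are familiar from ensemble control
\cite{li} and from simulations of the central spin model \cite{fauseweh}.
Permutation symmetry has been recovered by grouping spins \cite{iemini} and by
averaging over disorder \cite{erpelding}. We need a version that holds in norm,
for a fixed set of couplings and for every protocol.

Hold the protocol fixed, even if it was designed for the actual couplings.
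Regard the deviations $\Delta_l=g_l-g+\Delta/2$ as real variables, and let
$\Psi$ be the joint state vector after a total coupling time $T'$. The actual
deviations obey $|\Delta_l|\le\Delta/2$.

Differentiating with respect to $\Delta_l$ inserts
$-i\boldsymbol\sigma\cdot\mathbf S_l$ into the evolution at a time that is
integrated over $[0,T']$. This operator has norm $s+1$, and all other factors
are unitary. Hence, for all real values of the variables,
\begin{equation}
\|\partial_1^{n_1}\cdots\partial_N^{n_N}\Psi\|\le[(s+1)T']^{n_1+\cdots+n_N}.
\label{deriv}
\end{equation}

\begin{lemma}
Let $Q=(2s+1)^2$ and $n=\lceil e(s+1)\rceil D$. The nuclei and their partners
have a subspace of dimension at most
\begin{equation}
d=\binom{N+nQ-1}{N}
\end{equation}
such that, after any writing stage, the component of $\Psi$ outside this
subspace has norm at most $2/N$.
\end{lemma}

\emph{Proof.} Let $\mathcal R_l$ be the operation that takes the Taylor
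remainder in $\Delta_l$ after the terms of degree less than $n$. Apply the
integral form of the remainder in each variable of a set $\mathcal S$, and use
Eq.~(\ref{deriv}). This gives
\[
\Big\|\prod_{l\in\mathcal S}\mathcal R_l\,\Psi\Big\|\le\vartheta^{|\mathcal S|},
\qquad\vartheta=\frac{[(s+1)x/2]^n}{n!}.
\]
From $n!\ge(n/e)^n$ and Eq.~(\ref{D}) we get $\vartheta\le(x/D)^n\le N^{-2}$.
Expanding the product in $\Psi_n=\prod_l(1-\mathcal R_l)\Psi$ then shows that
\[
\|\Psi-\Psi_n\|\le(1+\vartheta)^N-1\le2/N .
\]

The vector $\Psi_n$ is a polynomial of degree less than $n$ in each variable,
\[
\Psi_n=\sum_{\mathbf k,\mathbf i}|c_{\mathbf k,\mathbf i}\rangle\otimes
\Delta_1^{k_1}\cdots\Delta_N^{k_N}|i_1\cdots i_N\rangle .
\]
Here $0\le k_l<n$, and $i_l$ labels the $Q$ states of a nucleus with its
partner. The vectors $|c_{\mathbf k,\mathbf i}\rangle$ belong to the electron,
the controller and the reference.

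Permuting the variables $\Delta_l$ has the same effect on $\Psi$ as permuting
the nuclei with their partners. So $|c_{\mathbf k,\mathbf i}\rangle$ depends
only on the multiset of the $N$ pairs $(k_l,i_l)$. There are $d$ such
multisets. Collecting the terms of each one writes $\Psi_n$ as a sum of $d$
product vectors, whose nuclear factors do not depend on the protocol. These
factors span the required subspace. $\square$

Consider the component of $\Psi$ inside the subspace. Each outcome of the
measurement in stage (ii) leaves a vector of Schmidt rank at most $d$ between
the reference and the memory. The Kraus operators of the reader cannot raise
this rank. A unit vector of Schmidt rank at most $d$ has squared overlap at
most $d/2^K$ with $|\Phi\rangle$ \cite{terhal}. This component therefore has
fidelity at most $d/2^K$. As a function of $\Psi$, the quantity $\sqrt F$ is a
seminorm bounded by $\|\Psi\|$, so
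\begin{equation}
\sqrt F\le\sqrt{d/2^K}+2/N . \label{conv}
\end{equation}
For large $N$ it follows that $K(T)\le\log d+C$.

If $D\le N$, then
\[
\log d\le nQ\log\Big[e\Big(1+\frac N{nQ}\Big)\Big]\le CD\log\Big(1+\frac ND\Big).
\]
If $D>N$, we replace $d$ by the full dimension $Q^N$ and use
$D\log(1+N/D)\ge N$. Theorem 1 is proved.

Equation (\ref{conv}) says more than the theorem. Beyond $\log d$ qubits the
fidelity falls exponentially, down to $O(N^{-2})$. This remains true if the
reader has unlimited time and direct access to every nucleus.

\subsection{Decoherence due to exchange}

We now prove Theorem 2. Represent the measurement of stage (ii) as a unitary
copy into a system that is never used again. The whole protocol is then
unitary, with total coupling time at most $2T$.

Let $h_l$ be $\mathbf S_l\cdot\mathbf S_{l+1}$ minus its transpose acting on the
two partner spins. Replacing the exchange term by $-J\sum_lh_l$ does not change
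$F$, because the partners are inaccessible. We have $\|h_l\|=s(2s+1)$. Also
$h_l|G\rangle=0$, since $\mathbf S_l\cdot\mathbf S_{l+1}$ commutes with
$\rho_0\otimes\rho_0$.

Let $\Psi$ be the state of the $J=0$ protocol at any instant, and let $P_l$
project onto the range of $h_l$. If $g_l=g_{l+1}$, then $h_l$ commutes with the
entire $J=0$ evolution, so $P_l\Psi=0$. Integrating Eq.~(\ref{deriv}) in $g_l$
from this point gives
\[
\|P_l\Psi\|\le\chi_l\equiv2(s+1)T|g_l-g_{l+1}| .
\]
For two disjoint bonds, $P_l$ and $P_{l'}$ commute. The vector $P_lP_{l'}\Psi$
thus vanishes if either $g_l=g_{l+1}$ or $g_{l'}=g_{l'+1}$. Integrating the
mixed derivative gives $\|P_lP_{l'}\Psi\|\le\chi_l\chi_{l'}$.

Consequently $|\langle h_l\Psi,h_{l'}\Psi\rangle|$ is at most
$\|h_l\|^2\chi_l^2\chi_{l'}^2$ for disjoint bonds, and at most
$\|h_l\|^2\chi_l\chi_{l'}$ otherwise. Each bond meets three bonds, itself
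included, and $\sum_l\chi_l^2=\chi^2$. Hence
\[
\Big\|\sum_lh_l\Psi\Big\|^2\le s^2(2s+1)^2(\chi^4+3\chi^2).
\]
By Duhamel's formula, the final states with and without exchange differ in norm
by at most $|J|\int\|\sum_lh_l\Psi\|\,dt$. The integral runs over a time of at
most $2T+T_s$, and Eq.~(\ref{exch}) follows. $\square$

\section{Conclusions and remarks}

We have found the order of the largest number of qubits that an electron can
store in a nuclear ring within a given time. The uniform couplings of
Ref.~\cite{wang} limit the memory to $O(\log N)$ qubits, however long one
writes. Unequal couplings, which were a source of error there, raise the
capacity to a finite fraction of $N$. Neither full polarization nor the
Holstein--Primakoff approximation is needed.

Our protocol uses the longitudinal hyperfine term as its gradient. For the pure
flip-flop coupling of Ref.~\cite{wang}, the upper bound and Theorem 2 hold with
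the same proofs. They also allow uniform rotations of the nuclei, which
preserve both symmetries used above. The lower bound holds for that coupling if
fast uniform $\pi/2$ pulses on the nuclei are available, since these turn $B_x$
into $B_z$.

The result is a capacity theorem, and its protocol is not yet a practical
design. It assumes an ideal controller, and we have not bounded the number of
electron pulses or the cost of decoding. The constants are not optimized, and
nuclear relaxation is neglected, as in Ref.~\cite{wang}.

Finally, the exchange is covered only while the right side of
Eq.~(\ref{exch}) is small. For a smooth periodic profile with
$|J|\lesssim\Delta$ and $T_s\lesssim T$, this means $\Delta T\ll N^{1/4}$.
Longer times require weaker exchange. Strong exchange carries magnons around
the ring and breaks the permutation symmetry behind Lemma 2. Whether it can
raise the capacity above the law found here remains open.

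\end{document}
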